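\documentclass[aps,amsmath,amssymb,amsfonts,10pt]{revtex4}

\begin{document}

\title{Radiation pressure limit on the Dicke quantum phase transition in an optomechanical cavity: A sharp photon number bound and optimal measurement of a weak force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a fully quantum analysis of the open optomechanical Dicke model with a static force on the mirror. For $N$ atoms and mirror-photon coupling $\delta_0$, we prove that the photon number at late times is at most of order $N/(1+N\delta_0^2)^{2/5}$. The same bound holds at all times for an initially empty cavity, where it is attained. At fixed $\delta_0$, radiation pressure therefore removes the superradiant phase from the thermodynamic limit, whatever the force and the atom-photon coupling. The phase survives when $N\delta_0^2$ is held fixed. In that limit, homodyne detection just above a continuous transition measures a weak force at the quantum limit set by the mechanical damping.
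\end{abstract}

\maketitle

\section{Introduction}

Radiation pressure couples the light in a cavity to the motion of its mirrors, and this coupling is the basis of many sensitive measurements of displacement and force \cite{rmp}. At strong driving the dynamics is nonlinear. The mirror can settle on many different oscillating attractors \cite{mhg}, and at large amplitude it sweeps the cavity through resonance and receives short kicks from the light \cite{poot,gao}.

A transversely pumped Bose-Einstein condensate (BEC) in a cavity provides another nonlinearity. Above a critical pump strength the atoms self-organize and scatter light collectively \cite{baumann}. This is an open-system realization \cite{dimer} of the Dicke phase transition \cite{hl}. Its signature is a photon number proportional to the atom number $N$.

The two effects meet in the optomechanical Dicke model. Santos, Semi\~ao and Furuya used the mirror as a probe of the transition \cite{santos}. Aggarwal and Bhattacherjee found the mean-field steady states, showed that a force on the mirror shifts the critical coupling, and proposed this shift as a way to measure weak forces \cite{ab}. Later work gave mean-field phase portraits with persistent oscillations \cite{db}, and a variational ground state in which superradiance collapses at a turning point \cite{zhao}. These studies treat the optomechanical interaction within mean-field or other approximations. They do not decide whether the full master equation has a superradiant phase at large $N$. Ref.~\cite{ab} also leaves the sensitivity of the proposed device undetermined.

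Mechanical damping sets a limit on any force sensor \cite{latune,kz}, and squeezed light can shift the frequency at which this limit is reached \cite{wood}. Optomechanical readout is known to improve near a parametric threshold \cite{xu,peano}, and other critical points have been proposed for sensing \cite{ivanov,tang,naikoo}. It is natural to ask how close the Dicke sensor comes to the damping limit.

In this paper we address both questions. We first obtain the critical coupling to all orders in the force. We then prove our main result, a sharp bound on the photon number in the full quantum dynamics. It involves no factorization or linearization, and it covers periodic and chaotic motion as well as steady states. At fixed mirror-photon coupling $\delta_0$ the photon number grows at most as $N^{3/5}$, and a superradiant phase requires $N\delta_0^2$ to stay bounded. Finally, we show that in this remaining regime the device becomes an optimal force sensor as a continuous transition is approached from above.

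\section{Steady State Analysis in the presence of a Static Force}

We consider the system of Ref.~\cite{ab}, in which $N$ two-level atoms are coupled to one mode of a cavity with a movable mirror. With $\hbar=1$, the Hamiltonian is
\begin{equation}\label{ham}
\hat H=\omega_a\hat J_z+\omega_c\hat a^\dagger\hat a+\omega_m\hat b^\dagger\hat b+g\,\hat a^\dagger\hat a(\hat b+\hat b^\dagger)+\Lambda\,\hat s\,(\hat a+\hat a^\dagger)+\eta_p(\hat b+\hat b^\dagger).
\end{equation}
Here $\hat a$ and $\hat b$ annihilate photons and phonons, $\hat{\bf J}$ is a spin of length $N/2$, and $\hat s=2\hat J_x/N$. We write $\Lambda=\lambda\sqrt N$, where $\lambda$ is the atom-photon coupling, and $g=\omega_c\delta_0$ with $0<\delta_0\le1$. The last term is the mechanical pump, which acts as a static force. The density operator obeys
\begin{equation}\label{me}
\dot\rho=-i[\hat H,\rho]+2\kappa{\cal D}[\hat a]\rho+2\Gamma(n_T+1){\cal D}[\hat b]\rho+2\Gamma n_T{\cal D}[\hat b^\dagger]\rho ,
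\end{equation}
where ${\cal D}[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The cavity and mirror damping rates are $\kappa,\Gamma>0$, and $n_T$ is the occupation of the mechanical bath. We define
\begin{equation}
\Omega^2=\omega_m^2+\Gamma^2,\qquad \Delta=\omega_c-\frac{2g\omega_m\eta_p}{\Omega^2},\qquad G=\frac{2Ng^2\omega_m}{\Omega^2}.
\end{equation}
A displacement of $\hat b$ by $b_0=-i\eta_p/(\Gamma+i\omega_m)$ removes the force from Eq.~(\ref{me}) and replaces $\omega_c$ by $\Delta$. The force thus acts only through $\Delta$. The parameter $G\propto N\delta_0^2$ is the shift of the cavity resonance caused by one photon per atom.

In terms of $\alpha=\langle\hat a\rangle$, $\beta=\langle\hat b\rangle$ and the unit vector ${\bf s}=2\langle\hat{\bf J}\rangle/N$, the mean-field equations are
\begin{eqnarray}
&&\dot\alpha=-(\kappa+iD)\alpha-i\Lambda s_x,\qquad \dot\beta=-(\Gamma+i\omega_m)\beta-ig|\alpha|^2-i\eta_p,\\
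&&\dot s_x=-\omega_as_y,\qquad \dot s_y=\omega_as_x-hs_z,\qquad \dot s_z=hs_y,
\end{eqnarray}
where $D=\omega_c+g(\beta+\beta^*)$ and $h=2\lambda(\alpha+\alpha^*)/\sqrt N$. Let $\nu=|\alpha|^2/N$ and $r=s_x^2$. A steady state with $\nu>0$ has $s_y=0$, $\alpha=-\Lambda s_x/(D-i\kappa)$ and $\omega_as_x=hs_z$. It follows that
\begin{equation}\label{eos}
D=\Delta-G\nu,\qquad s_z=-\frac{\omega_a(D^2+\kappa^2)}{4\lambda^2D},\qquad \nu(D^2+\kappa^2)=\lambda^2r,\qquad r=1-s_z^2 .
\end{equation}
For $\Delta>0$, this branch meets the normal state at
\begin{equation}\label{lc}
\lambda_c=\frac12\sqrt{\frac{\omega_a(\Delta^2+\kappa^2)}{\Delta}} .
\end{equation}
The shifted critical coupling of Ref.~\cite{ab} agrees with Eq.~(\ref{lc}) to first order in $\eta_p$. For $\lambda>\lambda_c$, Eq.~(\ref{eos}) has a solution with $\nu>0$ and $D>0$ for every $G$. Indeed, $\nu(D^2+\kappa^2)-\lambda^2r$ is negative at $\nu=0$ and tends to $+\infty$ as $D\to0^+$.

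Expanding Eq.~(\ref{eos}) in $\varepsilon=\lambda^2/\lambda_c^2-1$ gives, for $u\neq0$,
\begin{equation}\label{onset}
\nu=\frac{\omega_a\varepsilon}{2\Delta u}+O(\varepsilon^2),\qquad r=\frac{2\varepsilon}{u}+O(\varepsilon^2),\qquad u=1-\frac{G\omega_a(\Delta^2-\kappa^2)}{2\Delta^2(\Delta^2+\kappa^2)} .
\end{equation}
The onset is continuous for $u>0$ and subcritical for $u<0$.

The condition $|s_z|\le1$ in Eq.~(\ref{eos}) requires $|D|\le4\lambda^2/\omega_a$. Every mean-field steady state therefore satisfies
\begin{equation}\label{mfbound}
|\alpha|^2\le\frac{\Omega^2}{2g^2\omega_m}\left(|\Delta|+\frac{4\lambda^2}{\omega_a}\right),
\end{equation}
which is independent of $N$. This alone does not exclude superradiance, because an oscillating mirror can return to resonance repeatedly and quantum fluctuations can carry the system away from any fixed point. In the next section we bound the photon number for the full dynamics.

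\section{Quantum Analysis of the Photon Number in the Thermodynamic Limit}

The argument uses very little about the atoms. We allow any finite-dimensional atomic system with a Hermitian coupling operator $\hat s$, $\|\hat s\|\le1$. Its own dynamics ${\cal L}_{\rm at}$ may have a Hamiltonian $\hat H_{\rm at}$ and jump operators $L_j$, subject to
\begin{equation}\label{speed}
\|[\hat H_{\rm at},\hat s]\|+\sum_j\|L_j\|\,\|[L_j,\hat s]\|\le v .
\end{equation}
For Eq.~(\ref{ham}) we can take $v=\omega_a$. Bounded disorder, short-range interactions, and single-atom decay, dephasing or pumping also give a $v$ independent of $N$. We introduce the scales
\begin{equation}
K=(\omega_mg^2\Lambda^2)^{1/5}=\left(\tfrac12\lambda^2\Omega^2G\right)^{1/5},\qquad n_*=\frac{\lambda^2N}{\max(\kappa,K)^2}.
\end{equation}
Throughout this section, $C$ and $c$ denote positive constants that depend only on $\kappa,\omega_c,\omega_m,\Gamma,n_T,\Delta$ and $v$. They are independent of $N$, $\lambda$ and $\delta_0$, and may change from line to line. We shall prove that
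\begin{equation}\label{upper}
\langle\hat a^\dagger\hat a\rangle_t\le C\left[n_*+e^{-\kappa t}\langle\hat a^\dagger\hat a\rangle_0\right]\qquad(t\ge0)
\end{equation}
for every initial state with finite photon and phonon moments, and that every stationary state has $\langle\hat a^\dagger\hat a\rangle\le Cn_*$. We shall also exhibit an initial state with an empty cavity for which
\begin{equation}\label{lower}
\max_t\,\langle\hat a^\dagger\hat a\rangle_t\ge c\,n_* .
\end{equation}

The scale $K$ has a simple meaning. In a time $t$ the atoms can supply $\Lambda^2t^2$ photons, whose pressure shifts the resonance by about $\omega_mg^2\Lambda^2t^4$. The filling stops when this shift reaches $1/t$, that is, at $t\sim1/K$. Eq.~(\ref{upper}) says that no motion of the mirror and no quantum correlation can do better.

For $K\le\kappa$, the master equation gives
\[
\frac{d}{dt}\langle\hat a^\dagger\hat a\rangle\le-2\kappa\langle\hat a^\dagger\hat a\rangle+2\Lambda\langle\hat a^\dagger\hat a\rangle^{1/2}\le-\kappa\langle\hat a^\dagger\hat a\rangle+\frac{\Lambda^2}{\kappa},
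\]
and Eq.~(\ref{upper}) follows. We may therefore assume $K\ge\kappa$, and we choose units with $\kappa=1$. Then $K\ge1$, and $n_*=K^3/(\omega_mg^2)\ge c$.

We use the Husimi representation, in which the evolution equation stops exactly at second derivatives. Altland and Haake exploited the same property for the closed Dicke model \cite{ah}. In this section $\alpha$ and $\beta$ label coherent states. Let $\varrho(\alpha,\beta)=\langle\alpha,\beta|\rho|\alpha,\beta\rangle/\pi^2$, which is a positive operator on the atoms. For a real function $\Phi(\alpha,\beta,s)$ we put
\begin{equation}
\langle\Phi\rangle_Q=\int d^2\alpha\,d^2\beta\;{\rm tr}\,[\varrho(\alpha,\beta)\,\Phi(\alpha,\beta,\hat s)].
\end{equation}
This is an average over a true probability distribution, and $\langle|\alpha|^2\rangle_Q=\langle\hat a^\dagger\hat a\rangle+1$. We apply the rules $\hat a^\dagger\rho\to\alpha^*\varrho$ and $\hat a\rho\to(\alpha+\partial_{\alpha^*})\varrho$, their adjoints, and their analogues for $\hat b$. Integration by parts gives the exact equation
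\begin{equation}\label{gen}
\frac{d}{dt}\langle\Phi\rangle_Q=\langle\dot\Phi+{\cal A}\Phi\rangle_Q+\int d^2\alpha\,d^2\beta\;{\rm tr}\,[\varrho\,{\cal L}_{\rm at}^\dagger\Phi(\alpha,\beta,\hat s)].
\end{equation}
The dot denotes the derivative along the drift
\begin{equation}\label{drift}
\dot\alpha=-(1+iD)\alpha-i\Lambda s,\qquad \dot\beta=-(\Gamma+i\omega_m)\beta-ig(|\alpha|^2-1)-i\eta_p,\qquad \dot s=0,
\end{equation}
with $D=\omega_c+g(\beta+\beta^*)$. The second-order part is
\begin{equation}\label{second}
{\cal A}\Phi=2\Phi_{\alpha\alpha^*}+2\Gamma(n_T+1)\Phi_{\beta\beta^*}+2\,{\rm Re}\,(ig\alpha\,\Phi_{\alpha\beta}),
\end{equation}
where subscripts denote partial derivatives. The atom-photon term contributes only a drift because it commutes with every function of $\hat s$. On any power of $1+|\alpha|^4+|\beta|^2$, the generator is bounded above by a multiple of that power. Moments that are initially finite thus remain finite, which justifies the integration by parts.

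Following the drift method for Markov processes \cite{mt}, we look for a function $\Phi$ that is comparable to $|\alpha|^2/n_*$ and decreases whenever it is large. Along Eq.~(\ref{drift}), the velocity $V=\dot D=-2g\,{\rm Re}[(\Gamma+i\omega_m)\beta]$ obeys
\begin{equation}
\dot V=-2\Gamma V-\Omega^2(D-\Delta)-2\omega_mg^2(|\alpha|^2-1).
\end{equation}
In the variables $x=D/K$, $y=V/K^2$ and $z=\alpha/\sqrt{n_*}$, the drift becomes
\begin{equation}\label{scaled}
\dot z=-(1+iKx)z-iKs,\qquad \dot x=Ky,\qquad \dot y=-Kp-\frac{\Omega^2x}{K}-2\Gamma y,
\end{equation}
where $p=2|z|^2-2/n_*-\Omega^2\Delta/K^3$. Note that $p\ge2$ once $|z|$ exceeds a constant.

We first remove the off-resonant response of the cavity. Let $m=\sqrt{1+x^2}$, $U(x)=x/m^2$ and $\tilde z=z+sU(x)$. Since $xU-1=-1/m^2$,
\begin{equation}
\dot{\tilde z}=-(1+iKx)\tilde z+s\left[U-\frac{iK}{m^2}+KyU'\right].
\end{equation}
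Using $|s|\le1$, $|U|\le1/2$ and $|U'|\le1/m^2$, we obtain for $\tilde z\ne0$
\begin{equation}\label{cav}
\frac{d|\tilde z|}{dt}\le-|\tilde z|+\frac12+K\,\frac{1+|y|}{m^2}.
\end{equation}
The last term describes passages through resonance. We now cancel it with a bounded function of the mirror variables.

Let $\vartheta(w)$ be a smooth, odd, nondecreasing function with $|\vartheta|\le1$, equal to $w$ for $|w|\le1/2$ and constant for $w\ge1$. We define
\begin{equation}\label{R}
\sigma(x)=\sqrt m+\frac mK,\qquad w=\frac y\sigma,\qquad R(x,y)=6\,\vartheta(w)\,(\pi-\arctan x).
\end{equation}
Then $1\le\sigma\le2m$ and $|R|\le9\pi$. The first and second derivatives of $R$ are bounded uniformly in $K$, because $\sigma'$ and $\sigma''$ are bounded and $\vartheta'$ vanishes for $|w|\ge1$. From Eq.~(\ref{scaled}),
\begin{equation}\label{Rdot}
\dot R=-\frac{6K|\vartheta(w)|\,|y|}{m^2}+6(\pi-\arctan x)\,\vartheta'(w)\,\dot w,\qquad \dot w=\frac{\dot y}{\sigma}-Kw^2\sigma' .
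\end{equation}
We have $|x|\le K\sigma$ and $K/\sqrt m=(K+\sqrt m)/\sigma\le K/\sigma+1$. The second relation gives $K|\sigma'|\le K/(2\sqrt m)+1\le K/(2\sigma)+3/2$. Hence, for $|w|\le1$ and $p\ge2$,
\begin{equation}\label{wdot}
\dot w\le-\left(p-\frac12\right)\frac K\sigma+\Omega^2+2\Gamma+\frac32\le-\frac K\sigma+C .
\end{equation}
In particular, the second term of $\dot R$ is at most $C$ whenever $p\ge2$.

There are now two cases. If $|w|\ge1/2$, the mirror is fast. Here $|\vartheta|\ge1/2$ and $1+|y|\le3|y|$, so the first term of $\dot R$ is at most $-K(1+|y|)/m^2$. If $|w|\le1/2$, the mirror is slow and radiation pressure drives it away. Here $\vartheta'=1$, so the second term of $\dot R$ is at most $-3\pi K/\sigma+C$, while $(1+|y|)/m^2\le3\sigma/(2m^2)\le6/\sigma$. In both cases,
\begin{equation}\label{key}
\dot R\le-K\,\frac{1+|y|}{m^2}+C\qquad(p\ge2).
\end{equation}

Let $W=|\tilde z|+R$. For $|s|\le2$, it differs from $|z|$ by at most $9\pi+1$. We can therefore fix a constant $W_0>0$ such that $W\ge W_0$ implies $|\tilde z|\ge1$ and $p\ge2$. Adding Eqs.~(\ref{cav}) and (\ref{key}) gives $\dot W\le-W+C$ in this region, for $|s|\le1$. Our test function is
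\begin{equation}
\Phi=\Psi(W),\qquad \Psi(W)=W^2\,\Theta(W-W_0),
\end{equation}
where $\Theta$ is smooth and nondecreasing, with $\Theta=0$ on $(-\infty,0]$ and $\Theta=1$ on $[1,\infty)$. The function $\Phi$ is smooth and satisfies
\begin{equation}\label{comp}
c\,(1+|z|^2)\le1+\Phi\le C\,(1+|z|^2).
\end{equation}
Also $0\le\Psi'\le C(1+|z|)$, $|\Psi''|\le C$ and $W\Psi'\ge2\Psi$. The drift therefore contributes
\begin{equation}\label{t1}
\dot\Phi\le-2\Phi+C(1+|z|).
\end{equation}

We next bound the second-order terms. In the scaled variables,
\begin{equation}
\partial_\alpha=\frac{\partial_z}{\sqrt{n_*}},\qquad \partial_\beta=\frac gK\left(\partial_x-\frac{\Gamma+i\omega_m}{K}\,\partial_y\right),
\end{equation}
and both prefactors are bounded. Where $W\ge W_0$, the first and second derivatives of $W$ are bounded. The first two terms of Eq.~(\ref{second}) are thus at most $C(1+|z|)$. For the last term we use $W_{zy}=0$ and $|zW_{zx}|\le C|z|/|\tilde z|\le C$, which give
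\[
|g\alpha\Phi_{\alpha\beta}|\le C\,\frac{g^2}{K}\left(|z|\,|\Psi''|+\Psi'\right).
\]
Altogether,
\begin{equation}\label{t2}
|{\cal A}\Phi|\le C(1+|z|).
\end{equation}

It remains to bound the atomic term. For any operator $L$, we have $\|[L,e^{ik\hat s}]\|\le|k|\,\|[L,\hat s]\|$ and ${\cal D}[L]^\dagger X=\frac12(L^\dagger[X,L]+[L^\dagger,X]L)$. Eq.~(\ref{speed}) then gives $\|{\cal L}_{\rm at}^\dagger e^{ik\hat s}\|\le v|k|$. Fix $\alpha$ and $\beta$. Let $\phi(s)$ be $\Phi(s)-\Phi(0)$ multiplied by a smooth cutoff that equals one on $[-1,1]$ and vanishes outside $[-2,2]$, and write $\phi(s)=\int dk\,\tilde\phi(k)e^{iks}$. Since ${\cal L}_{\rm at}^\dagger$ annihilates constants, the Cauchy-Schwarz and Plancherel relations yield
\begin{equation}\label{t3}
\|{\cal L}_{\rm at}^\dagger\Phi(\alpha,\beta,\hat s)\|\le v\int dk\,|k|\,|\tilde\phi(k)|\le C\sup_{|s|\le2}\left(|\Phi_s|+|\Phi_{ss}|\right)\le C(1+|z|).
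\end{equation}

By Eq.~(\ref{comp}), each term $C(1+|z|)$ can be bounded by $\Phi/3$ plus a constant. Substituting Eqs.~(\ref{t1}), (\ref{t2}) and (\ref{t3}) into Eq.~(\ref{gen}), and using $\varrho\ge0$, we arrive at
\begin{equation}
\frac{d}{dt}\langle\Phi\rangle_Q\le-\langle\Phi\rangle_Q+C .
\end{equation}
Integration, together with Eq.~(\ref{comp}) and $n_*\ge c$, proves Eq.~(\ref{upper}).

A stationary state $\rho_s$ needs no assumption on its moments. Choose a state with finite moments within trace norm $\delta$ of $\rho_s$, and let it evolve. The evolution does not increase this distance, so Eq.~(\ref{upper}) at $t\to\infty$ gives ${\rm tr}[\rho_s\min(\hat a^\dagger\hat a,n')]\le Cn_*+n'\delta$ for every $n'>0$. Taking $\delta\to0$ and then $n'\to\infty$ gives ${\rm tr}[\rho_s\hat a^\dagger\hat a]\le Cn_*$.

We now prove Eq.~(\ref{lower}), restoring $\kappa$ and allowing any $K$. Start with the cavity empty, the mirror in the coherent state $|b_0\rangle$, and the atoms in an eigenstate of $\hat s$ with eigenvalue one. For the Dicke model this is the spin polarized along $x$. Eq.~(\ref{speed}) gives $\langle\hat s\rangle_t\ge1-vt$. By the Cauchy-Schwarz inequality, the moments $m_j=\langle\hat a^{\dagger j}\hat a^j\rangle$ obey $\dot m_1\le2\Lambda\sqrt{m_1}$ and $\dot m_2\le4\Lambda\sqrt{m_1m_2}$. Hence
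\begin{equation}
m_1\le\Lambda^2t^2,\qquad m_2\le\Lambda^4t^4,\qquad \langle(\hat a^\dagger\hat a)^2\rangle^{1/2}\le2\Lambda^2t^2+1 .
\end{equation}
The Heisenberg-Langevin equation of the mirror is linear. For $\hat D=\omega_c+g(\hat b+\hat b^\dagger)$ it gives
\begin{equation}
\hat D(t)=\Delta+g\hat q_0(t)-2g^2\int_0^tdt'\,e^{-\Gamma t'}\sin(\omega_mt')\,(\hat a^\dagger\hat a)(t-t'),
\end{equation}
where the free fluctuation satisfies $\langle\hat q_0^2\rangle\le2n_T+1$. The triangle inequality then gives $\langle\hat D^2\rangle^{1/2}\le C+2K^5t^4$ for $t\le1/\kappa$. We insert these bounds into $d\langle\hat a\rangle/dt=-\kappa\langle\hat a\rangle-i\langle\hat D\hat a\rangle-i\Lambda\langle\hat s\rangle$ and find
\begin{equation}
|\langle\hat a\rangle_t|\ge\Lambda t\left(1-Ct-\tfrac13K^5t^5\right).
\end{equation}
At $t=c/\max(\kappa,K)$ with $c$ small, the bracket exceeds $1/2$. Since $\langle\hat a^\dagger\hat a\rangle\ge|\langle\hat a\rangle|^2$, this proves Eq.~(\ref{lower}).

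At fixed $\lambda$ and $\Delta$, the largest photon number that can build up in an empty cavity is therefore, up to constant factors,
\begin{equation}\label{law}
\frac{N}{(1+N\delta_0^2)^{2/5}} .
\end{equation}
The photon number per atom vanishes whenever $N\delta_0^2\to\infty$, whichever of the limits $t\to\infty$ and $N\to\infty$ is taken first. At fixed $\delta_0$, the photon number is $O(N^{3/5})$.

The atomic order disappears as well. For Eq.~(\ref{me}), stationarity of $\langle\{\hat J_x,\hat J_y\}\rangle$ gives $2\omega_a\langle\hat J_x^2-\hat J_y^2\rangle=(2\lambda/\sqrt N)\langle(\hat a+\hat a^\dagger)\{\hat J_x,\hat J_z\}\rangle$. Hence
\begin{equation}
\frac{|\langle\hat J_x^2-\hat J_y^2\rangle|}{N^2}\le\frac{\lambda}{2\omega_a}\sqrt{\frac{4\langle\hat a^\dagger\hat a\rangle+2}{N}}=O(N^{-1/5})
\end{equation}
at fixed $\delta_0$. In a self-organized state the left side would tend to $r/4>0$. The normal state still becomes linearly unstable at $\lambda_c$, but the instability does not produce a superradiant phase.

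In the next section we turn to the limit in which $G$ stays fixed.

\section{Weak Force Measurement near the Critical Point}

We hold $G>0$, $\Delta>0$ and $\lambda>\lambda_c$ fixed as $N\to\infty$, so that $g\propto N^{-1/2}$. The system is prepared in the product of coherent states corresponding to a solution of Eq.~(\ref{eos}) with $D>0$. An additional unknown force $f$ acts from $t=0$, and the emitted light is recorded up to a time $T$.

In this limit the linearized theory is exact, as follows from Hepp's method \cite{hepp}. We displace both modes by their mean values, rotate the mean spin to the south pole, and introduce a Holstein-Primakoff boson for the spin. The terms of order $\sqrt N$ cancel at a steady state. The couplings to the baths are linear and do not depend on $N$. The Hamiltonian $\hat H_N$ differs from its quadratic part $\hat H_2$ by cubic terms of order $N^{-1/2}$ and by the Holstein-Primakoff square root. Since $1-\sqrt{\max(1-j/N,0)}\le\sqrt{j/N}$, we have
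\[
\|(\hat H_N-\hat H_2)\psi\|\le{\rm const}\times N^{-1/2}\,\|(1+\hat n_{\rm tot})^{3/2}\psi\|,
\]
where $\hat n_{\rm tot}$ counts the three kinds of fluctuation quanta. Let $\hat U_N$ and $\hat U_2$ be the evolutions of the system together with its purified baths. The state $\hat U_2(t)\psi$ is Gaussian and has bounded moments on $[0,T]$, so Duhamel's formula gives
\begin{equation}\label{duh}
\|[\hat U_N(T)-\hat U_2(T)]\psi\|\le\int_0^Tdt\,\|(\hat H_N-\hat H_2)\hat U_2(t)\psi\|=O(N^{-1/2}).
\end{equation}
All measurement statistics therefore converge to those of the linear model. In particular, the photon number per atom converges in probability to $\nu>0$ at every fixed time. In this sense superradiance does survive at fixed $G$.

Take the branch with $s_x<0$, on which $\alpha=\sqrt{N\nu}\,e^{i\theta}$ and $\tan\theta=\kappa/D$. We write $\delta\hat a=e^{i\theta}(X_1+iX_2)/2$. The linearized cavity equation is
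\begin{equation}\label{lin}
\delta\dot{\hat a}=-(\kappa+iD)\,\delta\hat a-i\alpha\,\delta\hat D-i\Lambda\,\delta\hat s-\sqrt{2\kappa}\,\hat a_{\rm in}.
\end{equation}
The corresponding input quadratures $\xi_1,\xi_2$ are white noises of unit strength, and the output quadratures are $O_j=\xi_j+\sqrt{2\kappa}X_j$ \cite{gc}. With time derivatives set to zero, the atoms and the mirror respond as
\begin{eqnarray}
\Lambda\,\delta\hat s&=&\frac{2\lambda^2s_z^3}{\omega_a}(\delta\hat a+\delta\hat a^\dagger)=-\frac{(1-r)(D^2+\kappa^2)}{2D}(X_1\cos\theta-X_2\sin\theta),\\
\delta\hat D&=&-\frac{2g\omega_m}{\Omega^2}\left(g\sqrt{N\nu}\,X_1+f+\zeta\right).
\end{eqnarray}
Here $\zeta=(\Omega^2/\omega_m)\sqrt{2\Gamma}\,{\rm Re}[\hat b_{\rm in}/(\Gamma+i\omega_m)]$ is the mechanical noise referred to the force. It is white, with strength
\begin{equation}\label{S0}
S_0=\frac{\Gamma(2n_T+1)\Omega^2}{2\omega_m^2}.
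\end{equation}
Substitution into Eq.~(\ref{lin}) gives the static drift matrix of $(X_1,X_2)$,
\begin{equation}
M=\begin{pmatrix}-\kappa r&B\\E&-\kappa'\end{pmatrix},\qquad B=D-\frac{(1-r)\kappa^2}{D},\qquad E=2G\nu-Dr,\qquad \kappa'=\kappa(2-r),
\end{equation}
and the input-output relation
\begin{equation}\label{io}
M\begin{pmatrix}O_1\\O_2\end{pmatrix}=\begin{pmatrix}\kappa'&B\\E&\kappa r\end{pmatrix}\begin{pmatrix}\xi_1\\\xi_2\end{pmatrix}-A\begin{pmatrix}0\\f+\zeta\end{pmatrix},\qquad A^2=\frac{16\kappa\omega_mG\nu}{\Omega^2}.
\end{equation}

From now on we assume $u>0$ and follow the branch (\ref{onset}) at small $\varepsilon>0$. On this branch,
\begin{equation}\label{det}
d\equiv\det M=\kappa\kappa'r-BE=2\varepsilon(\Delta^2+\kappa^2)+O(\varepsilon^2).
\end{equation}
To check stability, note that at $\varepsilon=0$ the mirror decouples, with eigenvalues $-\Gamma\pm i\omega_m$. The other four eigenvalues $\mu$ solve
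\begin{equation}
\mu\left[\mu^3+2\kappa\mu^2+(\kappa^2+\Delta^2+\omega_a^2)\mu+2\kappa\omega_a^2\right]=0 .
\end{equation}
The cubic satisfies the Routh-Hurwitz conditions. Thus five eigenvalues remain in the left half plane at small $\varepsilon$, and their product is negative. By the Schur complement formula, the product of all six equals $\Omega^2(\omega_a^2+h^2)d>0$. The sixth eigenvalue is therefore negative, and the branch is stable.

We now average the linear equations over $[0,T]$. Stability makes the boundary terms $O(1/T)$ in mean square norm, so Eq.~(\ref{io}) holds to this accuracy for the time averages $\bar O_j$. For real $\tau$, the estimator
\begin{equation}
f_{\rm est}=-\frac1A\,(\tau,\,1)\,M\begin{pmatrix}\bar O_1\\\bar O_2\end{pmatrix}
\end{equation}
is obtained by homodyne detection of a single quadrature. Its optical noise is $[(\tau\kappa'+E)^2+(\tau B+\kappa r)^2]/A^2$. As in variational readout \cite{vz}, we choose the quadrature that minimizes this noise, which gives $\tau=-(\kappa'E+\kappa rB)/(\kappa'^2+B^2)$. As $N\to\infty$, the distribution of $f_{\rm est}$ then converges to a Gaussian with mean $f+O(1/T)$ and variance
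\begin{equation}\label{var}
\frac{S_0+S_{\rm opt}}{T}+O(T^{-3/2}),\qquad S_{\rm opt}=\frac{d^2}{A^2(\kappa'^2+B^2)} .
\end{equation}
At threshold, $\kappa'^2+B^2=(\Delta^2+\kappa^2)^2/\Delta^2$. Eqs.~(\ref{onset}) and (\ref{det}) therefore give
\begin{equation}\label{Sopt}
S_{\rm opt}=\frac{\Omega^2\Delta^3u}{2\kappa\omega_m\omega_aG}\,\varepsilon+O(\varepsilon^2).
\end{equation}
The total optical noise, including back-action, vanishes at the critical point together with the order parameter. For comparison, setting $r=1$ in $M$ describes a cavity with a fixed drive. At the same small $\nu$, its noise is $S_{\rm opt}\simeq(D^2+\kappa^2)/A^2$, which diverges as $1/\nu$. The atoms play the part of the parametric medium in Refs.~\cite{xu,peano}, and they also supply the coherent field.

The remaining noise $S_0$ cannot be removed. This is the dissipative limit of Refs.~\cite{latune,kz}, and we derive it here in a form valid for the nonlinear model at every $N$, $\lambda$ and $T$. The exact mirror equation is
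\[
\dot{\hat b}=-(\Gamma+i\omega_m)\hat b-ig\hat a^\dagger\hat a-i(\eta_p+f)-\sqrt{2\Gamma}\,\hat b_{\rm in}.
\]
We put $\hat b=\hat b'+if\ell(t)$, with $\ell$ real and $\ell(0)=0$. This leaves $\hat b+\hat b^\dagger$ unchanged, and $f$ then appears only through the displacement
\begin{equation}
\hat b_{\rm in}\to\hat b_{\rm in}+\frac{f}{\sqrt{2\Gamma}}\left[-\omega_m\ell+i(1+\dot\ell+\Gamma\ell)\right].
\end{equation}
For any initial state independent of $f$, the final state of the atoms and the light is thus produced from a displaced thermal field by a channel independent of $f$. A thermal mode displaced by $f\gamma$ has quantum Fisher information $4|\gamma|^2/(2n_T+1)$, and a channel cannot increase it. Hence
\begin{equation}
{\cal F}\le\frac{2}{\Gamma(2n_T+1)}\int_0^Tdt\left[\omega_m^2\ell^2+(1+\dot\ell+\Gamma\ell)^2\right].
\end{equation}
Choose $\ell=-(\Gamma/\Omega^2)(1-e^{-\Omega t})$. The integrand equals
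\[
\frac{\omega_m^2}{\Omega^2}-\frac{2\Gamma}{\Omega}e^{-\Omega t}\left[1-\frac\Gamma\Omega e^{-\Omega t}-\frac{\Gamma^2}{\Omega^2}\left(1-e^{-\Omega t}\right)\right]\le\frac{\omega_m^2}{\Omega^2},
\]
so that ${\cal F}\le T/S_0$. By the quantum Cram\'er-Rao bound \cite{bc}, every unbiased estimate obtained from the atoms and the light has variance at least $S_0/T$. Eqs.~(\ref{var}) and (\ref{Sopt}) attain this bound when the limits are taken in the order $N\to\infty$, $T\to\infty$, $\varepsilon\to0^+$.

The gain near threshold requires efficient detection. If only a fraction $\eta_d$ of the light is detected, the same estimator acquires the additional noise $(1-\eta_d)|(\tau,1)M|^2/(\eta_dA^2)\simeq4\kappa^2(1-\eta_d)/(\eta_dA^2)$. Since $S_{\rm opt}\simeq4\Delta^2\varepsilon^2/A^2$, the full gain needs $1-\eta_d\lesssim(\Delta\varepsilon/\kappa)^2$. The measurement time must also exceed the relaxation time, which grows as $1/\varepsilon$.

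We finally evaluate the scales for the parameters of Ref.~\cite{ab}, namely $\omega_a=\omega_c=\omega_m$, $\kappa=0.2\,\omega_m$ and $\Gamma=10^{-5}\omega_m$, taking $\eta_p=0$. Then $\lambda_c\simeq0.51\,\omega_m$ and $u\simeq1-\frac{12}{13}N\delta_0^2$. The onset ceases to be continuous at $N\simeq1.1\times10^4$ for $\delta_0=0.01$, and at $N\simeq430$ for $\delta_0=0.05$. For $\delta_0=0.01$ and $\lambda=\omega_m$, Eq.~(\ref{mfbound}) limits the mean-field steady states to $2.5\times10^4$ photons, whereas a fixed mirror gives $0.90N$. The curves in Ref.~\cite{ab} use $N=10$, so that $N\delta_0^2\le0.025$ and these effects are small. For condensates of about $10^5$ atoms \cite{baumann}, the same couplings give $N\delta_0^2\ge10$.

\section{Conclusion}

We have shown that radiation pressure limits the photon number of the open optomechanical Dicke model to order $N/(1+N\delta_0^2)^{2/5}$. The bound holds for the full master equation at any temperature of the mirror, and for any atomic dynamics satisfying Eq.~(\ref{speed}). A superradiant phase is possible only if $N\delta_0^2$ stays bounded. At fixed $N\delta_0^2$, the force moves the critical coupling according to Eq.~(\ref{lc}). Just above a continuous transition, ideal homodyne detection measures a weak force with a variance that approaches the smallest value allowed by the damping of the mirror.

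The exponent $3/5$ is attained by a transient burst. We have not determined whether stationary states attain it or obey a smaller one, and we have not optimized the constant in Eq.~(\ref{upper}). The sensing result takes the thermodynamic limit first, and its corrections at finite $N$ inside the critical region remain open.

\end{document}
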